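\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\ca[1]{{\mathcal #1}}
\newcommand\C{{\mathbb C}}
\newcommand\Pro{{\mathbb P}}
\newcommand\id{\operatorname{id}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\Res{\operatorname{Res}}
\let\de=\partial
\let\phe=\varphi
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{case}{Case}

\begin{document}

\title{Sharp Index Theorems for Holomorphic Maps and Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

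\begin{abstract}
Abate, Bracci and Tovena gave a general construction of index theorems for the normal
bundle of a subvariety, of dimension $d$ and codimension $m$, in a complex manifold. We
extend their general theorem and find the exact range of degrees in which it holds. For
transversal foliations we obtain an index theorem that needs neither a comfortable embedding
nor the vanishing of a cohomology class, again in the optimal range. For maps fixing a
submanifold pointwise and tangential to it, we prove that all Chern numbers of the normal
bundle are sums of local residues at the singular directions, holomorphic in the map, if and
only if $m=1$ or $m\ge d$.
\end{abstract}

\maketitle

\section{Introduction}

The index theorems studied here descend from a formula found by Camacho and Sad \cite{CS} in
the course of their proof of the separatrix theorem.

\begin{theorem}[Camacho--Sad]
If a smooth compact curve $S$ in a complex surface is invariant under a singular holomorphic
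foliation, then the degree of its normal bundle $N_S$ is a sum of local indices, one for each
singular point of the foliation on $S$.
\end{theorem}

Lehmann and Suwa \cite{Le}, \cite{LS}, \cite{Su} carried this result to all dimensions. If a
subvariety $S$ of dimension $d$ and codimension $m$ is invariant under a foliation of
dimension $\ell$, then the Chern polynomials of $N_S$ of degree greater than $d-\ell$ are
sums of local residues. One speaks of an index theorem of \emph{level} $\ell$: the higher the
level, the more classes are localized. Similar formulas were then found for foliations
transversal to $S$ (\cite{CMS}, \cite{CL}) and for self-maps fixing $S$ pointwise (\cite{A},
\cite{ABT1}).

Abate, Bracci and Tovena \cite{ABT} traced these results to a single mechanism. Their general
theorem \cite[Theorem 6.8]{ABT} starts from a partial holomorphic connection on $N_S$ along a
sub-bundle $F$ of rank $\ell$ of the tangent bundle, defined off an analytic set. If $N_S$ is
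extendable, it yields level $\ell-\lfloor\ell/2\rfloor$, and level $\ell$ when $F$ is
involutive and the connection is flat. The applications carry further hypotheses. For a
transversal foliation, the embedding must be comfortable and a cohomology class
$T_*(\mathfrak f)$ must vanish \cite[Theorem 7.21]{ABT}. For a map with order of contact
$\nu$ one needs $\binom{m+\nu-1}{\nu}\le d$, which excludes $m>d$, and the vanishing of a
class $\mathfrak m$, which is shown to be automatic only for $m=1$ \cite[Theorem 8.10]{ABT}.

Later work went in other directions. Abate, Bracci, Suwa and Tovena \cite{ABST} reached level
$\ell$ without flatness for Atiyah classes, which live in Dolbeault cohomology. Nisoli
\cite{N} treated the variation index, and Arcangeli \cite{Ar} treated pairs of maps that
agree on a hypersurface. For curves in surfaces, Camacho and Rosas \cite{CR} have recently
replaced the hypotheses on the embedding by a projective connection. To our knowledge,
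neither the levels nor the cohomological hypotheses in the three theorems of \cite{ABT}
quoted above have been improved.

This paper improves each of the three, and shows where the improvement must stop.

\emph{The general theorem.} We attach to a partial connection an integer $r$, its defect,
with $0\le r\le\lfloor\ell/2\rfloor$, and obtain level $\ell-r$ (Theorem~\ref{th:general}).
The distribution may have singular points, which do not contribute residues; $N_S$ need only
be the kernel of a surjection between bundles with partial connections; and extendability is
not assumed. The level is optimal for all $d$, $\ell$ and $r$
(Proposition~\ref{th:sharp1}). In particular, level $\ell$ is false for Chern classes
without flatness.

\emph{Foliations.} Let $\tau\le m$ be the generic rank of the projection of the foliation to
$N_S$. We obtain level $\ell-\tau$ from a faithful splitting alone, with no comfortable
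embedding and no cohomological condition (Theorem~\ref{th:fol}). These hypotheses of
\cite{ABT} are therefore superfluous whenever $\ell\ge2m$, and for a hypersurface the level
$\ell-\lfloor\ell/2\rfloor$ becomes $\ell-1$ once $\ell\ge2$. We determine the optimal level
both with and without these hypotheses (Proposition~\ref{th:sharp2}).

\emph{Maps.} If $m\ge d$, every Chern number of $N_S$ is localized at the singular directions
of the map, with no condition on $\nu$ or $\mathfrak m$. In any codimension, $\mathfrak m$
vanishes whenever the canonical distribution is involutive (Theorem~\ref{th:maps}). One would
like the first statement in all codimensions. We prove that for each pair $2\le m<d$ no such
formula exists with residues depending holomorphically on the map (Theorem~\ref{th:iff}). One
question remains open; see Remark~\ref{rem:open}.

The two applications share an idea. Instead of looking for a partial connection on $N_S$,
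which is obstructed, we express the classes of $N_S$ through bundles that always have one.
For a foliation these are the normal bundles of the foliation and of its projection to $S$.
For a map they live on the projective bundle $\Pro(N_S)$. The passage to $\Pro(N_S)$ comes
from \cite[Section 7]{ABT1}, where it is used to localize the top Segre number of $N_S$ and
certain other fibre integrals. The new point is that suitable fibre integrals exhaust all
Chern numbers when $m\ge d$. The proof begins with a device of Kosniowski and Stong
\cite{KS}. For $2\le m<d$ the obstruction comes from flops.

Section 2 contains the vanishing theorem, and Section 3 the general index theorem. Foliations
are treated in Section 4 and maps in Section 5. Section 6 deals with the range $2\le m<d$.

\section{Partial connections}

In this section $V$ is a connected complex manifold of dimension $d$. The sheaf of
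holomorphic sections of a bundle $E$ is denoted by $\ca E$.

\begin{definition}
A \emph{Pfaff system of corank $\ell$} is a coherent subsheaf $\ca P\subseteq\Omega_V$ of
generic rank $d-\ell$. On a dense open set $V'$ it is the annihilator of a sub-bundle
$F\subseteq TV'$ of rank $\ell$. A \emph{$\ca P$-connection} on a holomorphic bundle $E$ is a
$\C$-linear map $\nabla\colon\ca E\to(\Omega_V/\ca P)\otimes\ca E$ satisfying the Leibniz
rule.
\end{definition}

When $V'=V$, this is a partial holomorphic connection along $F$. In a local holomorphic
frame, $\nabla$ is given by a matrix $\omega$ of holomorphic $1$-forms, unique modulo
$\ca P$. We call a $C^\infty$ connection \emph{compatible} with $\nabla$ if its matrix is
locally
\begin{equation}\label{eq:comp}
\omega+\sum_i a_i\alpha_i,
\end{equation}
with $\alpha_i\in\ca P$ and with $C^\infty$ matrices $a_i$. Compatible connections exist by a
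partition of unity, and they form a convex set. We use the same definition for the pull-back
of $E$ to $V\times[0,1]$, letting the $a_i$ depend on the parameter.

\begin{definition}\label{def:defect}
Consider the local $2$-forms $d\alpha$, with $\alpha\in\ca P$, and the entries of the
matrices $d\omega+\omega\wedge\omega$. The \emph{defect} of $\nabla$ is the least $r\ge0$
such that every product of $r+1$ of these forms vanishes on $F$. The defect of several
$\ca P$-connections is that of their direct sum.
\end{definition}

Clearly $r\le\lfloor\ell/2\rfloor$. Moreover $r=0$ exactly when $F$ is involutive and
$\nabla$ is flat along $F$.

\begin{example}\label{ex:bott}
Suppose that $\ca P$ is locally generated by closed forms, and that $E$ has local frames
whose transition functions have their differentials in $\ca P$. Setting $\omega=0$ in these
frames defines a $\ca P$-connection of defect $0$.
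\end{example}

\begin{theorem}\label{th:vanishing}
Let $\ca P$ have corank $\ell$, and let $\nabla$ be a $\ca P$-connection of defect $r$. Let
$K$ be the curvature matrix of a compatible connection, on $V$ or on $V\times[0,1]$. Then
every product of more than $d-\ell+r$ entries of $K$ vanishes.
\end{theorem}

\begin{proof}
By continuity it suffices to work at a point over $V'$. In the exterior algebra at that
point, let $\ca J$ be the ideal generated by $\ca P$. It has $d-\ell$ generators of degree
one, so $\ca J^{d-\ell+1}=0$. By \eqref{eq:comp},
\[
K\equiv d\omega+\omega\wedge\omega+\sum_i a_i\,d\alpha_i\pmod{\ca J}.
\]
A complement of $F$ in the holomorphic tangent space embeds $\bigwedge F^*$ in the exterior
algebra, and each $(2,0)$-form is then congruent modulo $\ca J$ to its restriction to $F$.
Thus each entry of $K$ is a sum $\kappa'+\kappa''$, where $\kappa''\in\ca J$ and $\kappa'$ is
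a linear combination of restrictions of the forms in Definition~\ref{def:defect}. A non-zero
product contains at most $r$ factors $\kappa'$ and at most $d-\ell$ factors $\kappa''$.
\end{proof}

\begin{remark}
This is Bott's counting argument, as in \cite{BB} and \cite[Theorem 6.1]{ABT}. Connections
modulo an integrable sheaf of forms go back to Kamber and Tondeur \cite{KT}, and vanishing
theorems for non-integrable real Pfaff systems to Martinet \cite{Ma}.
\end{remark}

\section{The general index theorem}

From now on $S$ is a compact, reduced, irreducible subvariety of dimension $d\ge1$ and
codimension $m\ge1$ in a complex manifold $M$, and $n=d+m$. We fix a proper analytic subset
$\Sigma\supseteq S^{\rm sing}$ of $S$, with connected components $\Sigma_\alpha$. We put
$S^o=S\setminus\Sigma$, and denote by $N$ the normal bundle of $S^{\rm reg}$ or of $S^o$. A
symmetric polynomial $\phe$ in $m$ variables is regarded as a polynomial in $c_1,\dots,c_m$.

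\begin{definition}
An \emph{extension} of $N$ consists of a desingularization $\mu\colon\hat S\to S$ which is
biholomorphic over $S^{\rm reg}$, a $C^\infty$ complex vector bundle $\hat N$ on $\hat S$,
and an isomorphism $\hat N|_{S^{\rm reg}}\cong N\oplus\C^a$ for some $a\ge0$.
\end{definition}

\begin{example}
Extensions always exist: pull back the tautological quotient of $TM$ from the Nash blow-up of
$S$ to a desingularization of that blow-up. If $N$ extends to a virtual bundle on $S$, as in
\cite{LS} and \cite{ABT}, we may instead pull this back and add a complement of its negative
part. By the projection formula, the right-hand side of \eqref{eq:LS} is then the class
considered in those papers.
\end{example}

The next definition is \cite[Definition 6.6]{ABT}, with this wider notion of extension.

\begin{definition}
We say that $S$ has the \emph{Lehmann--Suwa index property of level $\ell$} on $\Sigma$, with
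respect to some given data, if the following holds. For every extension and every homogeneous
symmetric $\phe$ of degree $k>d-\ell$ there are classes
$\Res_\phe(\Sigma_\alpha)\in H_{2(d-k)}(\Sigma_\alpha;\C)$, each depending only on the
extension and the data near $\Sigma_\alpha$, such that
\begin{equation}\label{eq:LS}
\sum_\alpha(i_\alpha)_*\Res_\phe(\Sigma_\alpha)=\mu_*\bigl([\hat S]\frown\phe(\hat N)\bigr),
\end{equation}
where $i_\alpha\colon\Sigma_\alpha\to S$ is the inclusion.
\end{definition}

By a \emph{primitive} of $\phe$ over an open set $U\subseteq S^o$ we mean a pair $(D,\zeta)$,
where $D$ is a connection on $N|_U$ and $d\zeta=\phe(D)$. Two primitives are
\emph{homotopic} if they are the two ends of a pair of the same kind over $U\times[0,1]$. The
localization principle of Lehmann and Suwa \cite{Su} takes the following form.

\begin{lemma}\label{th:loc}
A primitive of $\phe$ over $S^o$ determines residues satisfying \eqref{eq:LS}. The residue at
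$\Sigma_\alpha$ depends only on the extension and on the homotopy class of the primitive near
$\Sigma_\alpha$.
\end{lemma}

\begin{proof}
Choose a connection $\hat D$ on $\hat N$, and extend $D$ trivially to $N\oplus\C^a$. Adding
to $\zeta$ the transgression form from $D$ to $\hat D$, we get a form $\hat\zeta$ on $S^o$
with $d\hat\zeta=\phe(\hat D)$. The pair $(\phe(\hat D),\hat\zeta)$ is a relative de Rham
cocycle, and its class in $H^{2k}(\hat S,S^o;\C)$ lifts $\phe(\hat N)$. Alexander duality
identifies this group with $\bigoplus_\alpha H_{2(d-k)}(\mu^{-1}(\Sigma_\alpha);\C)$,
compatibly with Poincar\'e duality on $\hat S$. The residues are the images of the components
under $\mu_*$.

By excision, the component of index $\alpha$ is determined near $\mu^{-1}(\Sigma_\alpha)$.
Performing the construction on the product with $[0,1]$ shows that it is unaffected by a
change of $\hat D$ or by a homotopy of the primitive.
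\end{proof}

\begin{theorem}\label{th:general}
Let $\ca P$ be a Pfaff system of corank $\ell$ on $S^o$, and let
\[
0\longrightarrow N\longrightarrow E_0\longrightarrow E_1\longrightarrow0
\]
be an exact sequence of holomorphic bundles on $S^o$. Assume that $E_0$ and $E_1$ carry
$\ca P$-connections, not necessarily related to each other, whose direct sum has defect $r$.
Then $S$ has the Lehmann--Suwa index property of level $\ell-r$ on $\Sigma$ with respect to
these data.
\end{theorem}

\begin{proof}
Let $\phe$ have degree $k>d-\ell+r$. For connections $D_0$, $D_1$ on $E_0$, $E_1$, let
$\phe(D_0/D_1)$ be $\phe$ evaluated on the components of $c(D_0)\,c(D_1)^{-1}$. This form is
a homogeneous polynomial of degree $k$ in the entries of the two curvature matrices.

Choose $D_0$ and $D_1$ compatible. Theorem~\ref{th:vanishing}, applied to $E_0\oplus E_1$,
gives $\phe(D_0/D_1)=0$. Choose also a connection $D$ on $N$ and a $C^\infty$ splitting
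$E_0\cong N\oplus E_1$. Then $\phe(D)=\phe((D\oplus D_1)/D_1)$. Transgression along the
segment from $D_0$ to $D\oplus D_1$ therefore gives a primitive $(D,\zeta)$.

All our choices range over convex sets, and Theorem~\ref{th:vanishing} holds with a
parameter. Hence, over any open set, the homotopy class of this primitive depends only on the
data. Lemma~\ref{th:loc} concludes the proof.
\end{proof}

\begin{remark}
A morphism $\psi$ as in \cite[Theorem 6.8]{ABT} gives a partial holomorphic connection on
$N$, flat if $\psi$ is a Lie algebroid morphism \cite[Theorem 5.9]{ABT}. The two parts of
that theorem thus follow from the case $E_1=0$, with $r\le\lfloor\ell/2\rfloor$ and $r=0$
respectively.
\end{remark}

To test the level we use products of the following examples. In each of them $M$ is the total
space of $N$, and $S$ is the zero section.

\begin{example}\label{ex:blocks}
(B1) Let $S=\Pro^1\times\Pro^1$, let $\Sigma$ be the diagonal, and let
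$N={\rm pr}_1^*T\Pro^1$. The map ${\rm pr}_1\colon S^o\to\Pro^1$ is a homotopy equivalence,
so $c_1(N)\ne0$ and $c_1(N)^2=0$ on $S^o$. Since $S^o$ is affine, $N$ has a holomorphic
connection there.

(B2) Let $S$ be an elliptic curve, $\Sigma=\varnothing$, and $N$ the trivial line bundle.

(B3) Let $S=\Pro^1$, $\Sigma=\varnothing$, and $N=\ca O(1)$.
\end{example}

\begin{proposition}\label{th:sharp1}
Let $1\le\ell\le d$ and $0\le r\le\lfloor\ell/2\rfloor$. There are a projective manifold $S$,
an involutive sub-bundle $F\subseteq TS^o$ of rank $\ell$, and a partial holomorphic
connection on $N$ along $F$ of defect $r$, such that the index property of level $\ell-r+1$
fails.
\end{proposition}

\begin{proof}
Restricting \eqref{eq:LS} to the Borel--Moore homology of $S^o$ shows that it forces
$\phe(N)=0$ in $H^{2k}(S^o;\C)$. Take the product of $r$ copies of (B1), $\ell-2r$ copies of
(B2) and $d-\ell$ copies of (B3). By the K\"unneth formula, $c_1(N)^{d-\ell+r}\ne0$ on $S^o$.
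Hence level $\ell-r+1$ fails.

Let $F$ be tangent to the factors (B1) and (B2). Take a holomorphic connection on each line
bundle coming from (B1), and the trivial connection along $F$ on the others. Along $F$ the
curvature is spanned by $r$ forms of square zero, so the defect is at most $r$. By
Theorem~\ref{th:general} it cannot be smaller.
\end{proof}

\section{Holomorphic foliations}

Let $\ca F$ be a singular holomorphic foliation of dimension $\ell\le d$ on $M$, and assume
that $\Sigma\supseteq\Sing(\ca F)\cap S$. Then $\ca F$ defines a sub-bundle
$F\subseteq TM|_{S^o}$.

\begin{definition}
The \emph{transversal rank} $\tau$ of $\ca F$ is the generic rank of the projection $F\to N$;
thus $\tau\le\min\{\ell,m\}$. A \emph{faithful splitting} is a holomorphic projection
$\sigma\colon TM|_{S^o}\to TS^o$ that maps $F$ isomorphically onto an involutive sub-bundle
$F^\sigma$.
\end{definition}

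Faithful splittings correspond to the $\ca F$-faithful first order liftings of
\cite[Definition 7.3]{ABT}. In addition to one of these, \cite[Theorem 7.21.(2)]{ABT}
requires that $S^o$ be comfortably embedded and that $T_*(\mathfrak f)=0$. We refer to these
two conditions as (H). By \cite[Corollary 7.19]{ABT}, they hold for the zero section of a
vector bundle with its natural splitting, provided that $\ell=d$ or that $F^\sigma$ has an
involutive complement.

\begin{lemma}\label{th:pfaff}
Let $\sigma$ be a faithful splitting. Let $\ca P\subseteq\Omega_{S^o}$ consist of the
restrictions to $TS^o$ of the sections of $T^*M|_{S^o}$ that annihilate $F$. Then $\ca P$ has
corank $\ell-\tau$. The bundles $E_0=TM|_{S^o}/F$ and $E_1=TS^o/F^\sigma$ carry natural
$\ca P$-connections of defect $0$, and there is an exact sequence $0\to N\to E_0\to E_1\to0$.
\end{lemma}

\begin{proof}
At each point the common kernel of the forms in $\ca P$ is $F\cap TS^o$, whose generic
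dimension is $\ell-\tau$.

Let $u=(u_1,\dots,u_{n-\ell})$ be local first integrals defining $\ca F$. The closed forms
$du_i|_{S^o}$ generate $\ca P$. In the frames dual to the $du_i$, the transition functions of
$E_0$ are functions of $u$, so their differentials lie in $\ca P$.

In the same way, the transition functions of $E_1$, in the frames given by first integrals of
$F^\sigma$, have differentials annihilating $F^\sigma$. If $\beta\in\Omega_{S^o}$ annihilates
$F^\sigma$, then $\beta\circ\sigma$ annihilates $F$ and restricts to $\beta$. Thus
$\beta\in\ca P$, and Example~\ref{ex:bott} applies to $E_0\oplus E_1$.

Finally, $\sigma$ induces a surjection $E_0\to E_1$ whose kernel is
$(\ker\sigma\oplus F)/F\cong N$.
\end{proof}

\begin{theorem}\label{th:fol}
Let $\ca F$ have dimension $\ell\le d$ and transversal rank $\tau$, and let $\sigma$ be a
faithful splitting over $S^o$. Then:
\begin{itemize}
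\item[\textup{(i)}] $S$ has the Lehmann--Suwa index property of level $\ell-\tau$ on $\Sigma$
with respect to $\ca F$ and $\sigma$;
\item[\textup{(ii)}] if \textup{(H)} holds, $S$ has the index property of level
$\ell-\min\{\tau,\lfloor\ell/2\rfloor\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{th:pfaff} and Theorem~\ref{th:general}. Under (H),
\cite[Theorem 7.21.(2)]{ABT} gives level $\ell-\lfloor\ell/2\rfloor$; together with (i), this
proves (ii).
\end{proof}

\begin{remark}
The points where the rank of $F\to N$ drops below $\tau$ need not be added to $\Sigma$. This
is why singular Pfaff systems were allowed in Section 2.
\end{remark}

\begin{proposition}\label{th:sharp2}
For all $1\le\ell\le d$ and $0\le\tau\le\ell$, both levels in Theorem~\ref{th:fol} are
optimal. The level in \textup{(i)} is optimal even for comfortably embedded submanifolds.
\end{proposition}

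\begin{proof}
We put foliations on the examples in Example~\ref{ex:blocks}. In each case the natural
splitting is faithful.

On (B1), a point of $M$ over $S^o$ is a triple $(a,b,v)$ with $a\ne b$ and $v\in T_a\Pro^1$.
Send it to the point $a+v$ of the affine line $\Pro^1\setminus\{b\}$. This defines the
meromorphic function $b+(a-b)^2/(a-b-v)$ on $M$, whose differential along $S^o$ is $da+dv$.
Its level sets form a foliation with $\ell=2$ and $\tau=1$. Replacing $M$ by $M\times\C_w$
and adding the first integral $w-1/(a-b)$, we get $\ell=2$ and $\tau=2$.

On (B2), with coordinate $z$ on $S$ and $w$ on the fibre, the equations $dw=0$ and $dw=dz$
give $\ell=1$, with $\tau=0$ and $\tau=1$ respectively. On (B3) we take the foliation by
points.

For (ii), put $j=\min\{\tau,\lfloor\ell/2\rfloor\}$. Take the product of $j$ copies of (B1),
$\ell-2j$ copies of (B2) and $d-\ell$ copies of (B3). The foliations on the factors can be
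chosen to give any transversal rank between $j$ and $\ell$, in particular $\tau$. Condition
(H) holds, and $c_1(N)^{d-\ell+j}\ne0$ on $S^o$. So the level cannot exceed $\ell-j$.

For (i), let (B4) be the diagonal in $\Pro^1\times\Pro^1$, with $\Sigma=\varnothing$ and with
one of the two rulings as foliation. A coordinate $z$ on $\Pro^1$ gives coordinates
$x=(z_1+z_2)/2$ and $y=(z_1-z_2)/2$ near the diagonal. Under a change of $z$, the new $x$ is
even in $y$ and the new $y$ is odd in $y$. So this atlas is comfortable; see
\eqref{eq:comf} below. The associated splitting is faithful, $\ell=\tau=1$, and $\deg N=2$.
On the product of $\tau$ copies of (B4), $\ell-\tau$ copies of (B2) with $dw=0$, and $d-\ell$
copies of (B3), we have $c_1(N)^{d-\ell+\tau}\ne0$. So the level cannot exceed $\ell-\tau$.
\end{proof}

\section{Holomorphic maps}

Let $f\not\equiv\id$ be a germ along $S$ of a holomorphic self-map of $M$ fixing $S$
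pointwise, and let $\ca I$ be the ideal sheaf of $S^o$. We use the terminology of
\cite{ABT1}. The \emph{order of contact} of $f$ is the largest $\nu\ge1$ such that
$f^*-\id$ maps $\ca O_M$ into $\ca I^\nu$. The map is \emph{tangential} if $f^*-\id$ also
maps $\ca I$ into $\ca I^{\nu+1}$.

We use coordinates $(x,y)\in\C^d\times\C^m$ in which $S^o=\{y=0\}$, and write $O(j)$ for
terms of order at least $j$ in $y$. An atlas of such charts is \emph{comfortable} if its
changes of coordinates have the form
\begin{equation}\label{eq:comf}
\hat x=b(x)+O(2),\qquad \hat y=a(x)y+O(3).
\end{equation}
Let $A$ be the endomorphism of $N$ induced by $df$. It is the identity unless $\nu=1$ and $f$
is not tangential. We work in one of two cases.

\begin{case}
The map $f$ is tangential.
\end{case}

\begin{case}
A comfortable atlas for $S^o$ is given, and $A$ is invertible over $S^o$.
\end{case}

These include the two cases of \cite[Theorem 8.10]{ABT}, since the faithfulness assumed there
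forces $A$ to be invertible.

A holomorphic vector field on the total space of $N$ is \emph{homogeneous of degree $\nu$} if
it is locally
\begin{equation}\label{eq:X}
X=g(x,y)\cdot\de_x+h(x,y)\cdot\de_y,
\end{equation}
with $g$ and $h$ homogeneous in $y$ of degrees $\nu$ and $\nu+1$. We also write
$g\colon\Sym^\nu N\to TS^o$ for the bundle map with $g(y^\nu)=g(x,y)$.

\begin{lemma}\label{th:X}
Let $g_0$ be the part of degree $\nu$ of $x\circ f-x$, and $h_0$ the part of degree $\nu+1$
of $y\circ f-y$. In Cases 1 and 2, the functions $g(x,y)=g_0(x,A^{-1}y)$ and
$h(x,y)=h_0(x,A^{-1}y)$ define a global homogeneous vector field $X$ of degree $\nu$ on $N$.
\end{lemma}

\begin{proof}
In Case 1, $f^*-\id$ maps $\ca I^j$ into $\ca I^{j+\nu}$. Since $\nu\ge1$, it induces a
derivation of degree $\nu$ of $\bigoplus_j\ca I^j/\ca I^{j+1}=\Sym\ca N^*$. This derivation
is $X$.

In Case 2, let $k_0$ be the part of degree $\nu$ of $y\circ f-y$. By \eqref{eq:comf},
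\begin{align*}
\hat x\circ f-\hat x&=b'g_0+O(\nu+1),\\
\hat y\circ f-\hat y&=ak_0+ah_0+(a'g_0)Ay+O(\nu+2).
\end{align*}
Again by \eqref{eq:comf}, a function homogeneous of degree $j$ in $y$ is homogeneous of
degree $j$ in $\hat y$ up to $O(j+2)$. Hence $\hat g_0=b'g_0$ and
$\hat h_0=ah_0+(a'g_0)Ay$. Replacing $y$ by $A^{-1}y$ gives $\hat g=b'g$ and
$\hat h=ah+(a'g)y$, which is the transformation rule for vector fields on $N$.
\end{proof}

We call $X$ the \emph{canonical field} of $f$. The image of $g$ is the canonical distribution
$\ca F_f^\sigma$ of \cite{ABT}. When $g$ is an injection of bundles, the class $\mathfrak m$
vanishes if and only if $N$ has a partial holomorphic connection along this image
\cite[Theorem 5.9 and Proposition 8.8]{ABT}. The next result extends the classical fact that
a spray determines a torsion-free connection \cite{APS}.

\begin{proposition}\label{th:LC}
Assume that $g$ is an isomorphism of $W=\Sym^\nu N$ onto a sub-bundle $F$. Assume also that
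there is an $\ca O$-linear projection $p\colon\ca F+[\ca F,\ca F]\to\ca F$; this is so if $F$
is involutive or has a holomorphic complement. Then $X$ and $p$ determine, by a local
construction, a partial holomorphic connection on $N$ along $F$.
\end{proposition}

\begin{proof}
To a local partial connection $\nabla$ on $N$ along $F$ we attach two tensors. The first is
its torsion
\[
(a,b)\mapsto\nabla_{ga}b-\nabla_{gb}a-g^{-1}p[ga,gb],\qquad a,b\in\ca W.
\]
The second is the vertical field $X-X_\nabla$, where $X_\nabla(y)$ is the horizontal lift at
$y$ of $g(y^\nu)$. Call this pair $\Theta(\nabla)$. For $\gamma\in\Hom(W,\End N)$ we have
$\Theta(\nabla+\gamma)=\Theta(\nabla)+\delta\gamma$, where
\[
\delta\gamma=\bigl((a,b)\mapsto\gamma(a)b-\gamma(b)a,\ \ y\mapsto\gamma(y^\nu)y\bigr)
\]
and $\End N$ acts on $W$ by derivations.

We claim that $\delta$ is injective. Let $\delta\gamma=0$. If $m=1$, the second component
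gives $\gamma=0$. If $\nu=1$, then $\gamma(y)z$ is both symmetric and alternating, hence
zero. Otherwise we use the identity
\[
z^{\nu-1}\cdot\gamma(y^\nu)z=y^{\nu-1}\cdot\gamma(z^\nu)y
\]
in the symmetric algebra. For independent $y$ and $z$ it shows that $y^{\nu-1}$ divides the
vector $\gamma(y^\nu)z$. If $\nu\ge3$, this vector is therefore zero. If $\nu=2$, we get
$\gamma(y^2)z=c(y,z)y$, where $c$ is linear in $z$, symmetric, and zero on the diagonal. So
$c$ is bilinear, and then $c=0$. Since the powers $y^\nu$ span $W$, the claim follows.

The map $\delta$ comes from an injection of representations of $GL(m,\C)$. Fix an equivariant
left inverse; it induces a holomorphic bundle map $\delta'$. Locally there is exactly one
$\nabla$ with $\delta'\Theta(\nabla)=0$, and by uniqueness these connections glue.
\end{proof}

We now make no assumption on $g$. Let $\pi\colon P=\Pro(N)\to S^o$ be the bundle of lines,
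which has dimension $n-1$, and let $L\subset\pi^*N$ be the tautological bundle. Sections of
$L^{-j}$ are functions on $N\setminus0$ that are homogeneous of degree $j$. Let $E$ be the
bundle on $P$ whose sections are the vector fields on $N\setminus0$ invariant under
dilations. It fits into the exact sequence
\begin{equation}\label{eq:E}
0\longrightarrow\pi^*N\otimes L^*\longrightarrow E\longrightarrow\pi^*TS^o\longrightarrow0.
\end{equation}
Its quotient by the Euler field $e$ is $TP$. The field $X$ is a section of
$E\otimes L^{-\nu}$, and so it induces a section of $TP\otimes L^{-\nu}$.

\begin{definition}
A zero $[y]\in P$ of this section is a \emph{singular direction}; equivalently,
$X(y)=\lambda\,e(y)$ for some $\lambda\in\C$. Let $\phi$ be a local section of $L^\nu$ with
$\phi(y)=1$. Then $\phi X$ induces a vector field on $P$ vanishing at $[y]$, whose linear
part $J$ does not depend on $\phi$. We call $(J,\lambda)$ the \emph{linear data} of $X$ at
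$y$. The singular direction is \emph{non-degenerate} if $\det J\ne0$.
\end{definition}

In Case 1, the singular directions are the singular points of the lift of $f$ to the blow-up
along $S^o$. Their expected dimension is zero. There are none over a point where $g$ is
injective.

\begin{lemma}\label{th:action}
Off the singular directions, $E$ and $L^*$ carry partial holomorphic connections along the
line sub-bundle of $TP$ defined by $X$.
\end{lemma}

\begin{proof}
A local section $v$ of this sub-bundle is induced by $\phi X$, for a unique section $\phi$ of
$L^\nu$. For $w\in\ca E$ and $s\in\ca L^*$ put
\[
\nabla_vw=\phi\,[X,w],\qquad\nabla_vs=\phi\,X(s).
\]
These expressions are homogeneous of degrees $0$ and $1$, are $\ca O$-linear in $\phi$, and
satisfy the Leibniz rule.
\end{proof}

Let $\xi_1,\dots,\xi_d$ and $\eta_1,\dots,\eta_m$ be the Chern roots of $TS^o$ and $N$, and
let $t=c_1(L^*)$. By \eqref{eq:E}, the Chern roots of $E$ are the $\xi_i$ and the $t+\eta_j$.
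Recall that $\pi_*t^{m-1+j}$ is the Segre class $s_j(N)$, where
$\sum_js_j(N)=\prod_j(1+\eta_j)^{-1}$. Let $\Phi(w_1,\dots,w_n;t)$ be homogeneous of degree
$n-1$ and symmetric in $w$. Then $\pi_*\Phi(E;L^*)$ is the class of
\begin{equation}\label{eq:I}
I(\Phi)=\left[\frac{\Phi(\xi_1,\dots,\xi_d,1+\eta_1,\dots,1+\eta_m;1)}
{(1+\eta_1)\cdots(1+\eta_m)}\right]_d,
\end{equation}
where $[\,\cdot\,]_d$ denotes the part of degree $d$. Let $R_d$ be the space of homogeneous
polynomials of degree $d$ that are symmetric in $\xi$ and in $\eta$ separately.

\begin{proposition}\label{th:onto}
If $m\ge d$, then $I$ maps onto $R_d$.
\end{proposition}

\begin{proof}
Note that $\Phi(w;1)$ is an arbitrary symmetric polynomial of degree at most $n-1$, and that
$n-1\ge2d-1$. Let $\Lambda$ be a linear form on $R_d$ vanishing on the image of $I$. We
extend it to power series by taking the part of degree $d$, and prove that $\Lambda=0$. Power
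sums are denoted by $p_j$.

\emph{Step 1.} Put $u(z)=z(1-z)$. For a polynomial $q(z)$ put
\[
\langle q\rangle=\sum_{i=1}^nq(w_i)-d\cdot q(0)-m\cdot q(1),
\]
and define
\[
a_j=\Bigl\langle j\int_0^zu(s)^{j-1}\,ds\Bigr\rangle,\qquad b_j=\langle u^j\rangle.
\]
These have degrees $2j-1$ and $2j$ in $w$. At $w=(\xi,1+\eta)$, their terms of lowest order
are
\[
\bar a_j=p_j(\xi)-p_j(-\eta),\qquad\bar b_j=p_j(\xi)+p_j(-\eta).
\]
Since $m\ge d$, the monomials in the $\bar a_j$ and $\bar b_j$ whose indices add up to $d$
form a basis of $R_d$. If such a monomial contains some $\bar a_j$, the same monomial in the
$a_j$ and $b_j$ has degree at most $2d-1$ in $w$. By \eqref{eq:I}, the former monomial then
lies in the image of $I$. (If $m>d$, degree $2d$ is allowed as well, and the proof ends
here.)

The substitution $\eta=(-\xi_1,\dots,-\xi_d,0,\dots,0)$ sends $\bar a_j$ to $0$ and
$\bar b_j$ to $2p_j(\xi)$. Hence $\Lambda$ is the composite of this substitution with a
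linear form $\Lambda_0$ on symmetric polynomials of degree $d$ in $\xi$.

\emph{Step 2.} For a symmetric polynomial $\psi$ in $d$ variables put
\[
U\psi=\frac{\psi\bigl(u(\xi_1),\dots,u(\xi_d)\bigr)}{(1-\xi_1)\cdots(1-\xi_d)}.
\]
Since $u(1-z)=u(z)$ and $u(1)=0$, the substitution sends $b_i/2$ to $p_i(u(\xi))$. Let $\psi$
be homogeneous of degree $j<d$. Write it in power sums, and replace each $p_i$ by $b_i/2$.
The result has degree at most $2j\le n-1$ in $w$. By \eqref{eq:I},
\begin{equation}\label{eq:U}
\Lambda_0(U\psi)=0\qquad\text{if }\deg\psi<d.
\end{equation}

Put $D_k=\sum_i(\xi_i^{k+1}\de_{\xi_i}-\xi_i^k)$ and
\[
\ca D=\sum_i\frac{1-\xi_i}{1-2\xi_i}\,(\xi_i\de_{\xi_i}-1)=D_0+\sum_{k\ge1}2^{k-1}D_k.
\]
The vector field $\frac{z(1-z)}{1-2z}\de_z$ maps $u$ to $u$, and multiplies $(1-z)^{-1}$ by
$z/(1-2z)$. Therefore
\[
\ca D(U\psi)=(j-d)\,U\psi
\]
for $\psi$ homogeneous of any degree $j$. The form $\Lambda_0$ kills the right-hand side: by
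\eqref{eq:U} if $j<d$, trivially if $j=d$, and for degree reasons if $j>d$. As $U\psi$ equals
$\psi$ plus terms of higher order, it follows that $\Lambda_0\circ\ca D=0$.

Apply this to a homogeneous symmetric $\chi$ of degree $d-k$, where $k\ge1$. We get
$\Lambda_0(D_k\chi)=0$, that is,
\[
\Lambda_0(p_k\,\chi)=\Lambda_0\Bigl(\sum_i\xi_i^{k+1}\de_{\xi_i}\chi\Bigr).
\]
If $\chi$ is a product of $s$ power sums, the argument on the right is a combination of
products of $s$ power sums, and it is zero if $s=0$. By induction on the number of factors,
$\Lambda_0$ kills every product of power sums. Thus $\Lambda=0$.
\end{proof}

\begin{remark}
Step 1 adapts an argument of Kosniowski and Stong \cite{KS}. They used such polynomials,
modulo $2$, to show that an involution bounds if its fixed set has constant dimension less
than half that of the manifold. Step 2 settles the borderline case $m=d$.
\end{remark}

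\begin{theorem}\label{th:maps}
Let $f$ have order of contact $\nu$, and assume that we are in Case 1 or Case 2.
\begin{itemize}
\item[\textup{(i)}] Suppose that $m=1$ or $m\ge d$, and that there are no singular directions
over $S^o$. Then $S$ has the Lehmann--Suwa index property of level $1$ on $\Sigma$ with
respect to the canonical field.
\item[\textup{(ii)}] Suppose that the hypotheses of Proposition~\ref{th:LC} hold, and put
$\ell=\binom{m+\nu-1}{\nu}$. Then $\mathfrak m=0$, and $S$ has the index property of level
$\ell-r$ on $\Sigma$ with respect to $X$ and $p$. Here $r\le\lfloor\ell/2\rfloor$ is the
defect of the connection constructed there.
\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) follows from Proposition~\ref{th:LC} and Theorem~\ref{th:general}.

For (i), let $\phe(\eta)$ have degree $d$; higher degrees give the zero class. Fix, once and
for all, a $\Phi$ with $I(\Phi)=\phe$. It exists by Proposition~\ref{th:onto} if $m\ge d$,
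and because $I((-t)^d)=\eta_1^d$ if $m=1$.

Choose Hermitian metrics and unitary connections $D'$ on $TS^o$ and $D$ on $N$. Orthogonal
projection gives a connection on $L$, and hence a first Chern form $\theta$ for $L^*$. We
have
\begin{equation}\label{eq:segre}
\pi_*\theta^{m-1+j}=s_j(D)
\end{equation}
as forms. Indeed, take a unitary frame whose connection matrix vanishes at a given point.
Along the fibre over that point, $\theta$ is the Fubini--Study form minus
$\frac{i}{2\pi}\langle Ky,y\rangle/|y|^2$, where $K$ is the curvature of $D$. So the left
side of \eqref{eq:segre} is a universal $U(m)$-invariant polynomial in $K$. Such a polynomial
is determined by the characteristic class it represents.

A $C^\infty$ splitting of \eqref{eq:E} now gives a connection on $E$. Let $\Phi_1$ be the
form $\Phi$ of these connections on $E$ and $L^*$. The formulas for direct sums and for
twists by a line bundle hold for Chern forms. Hence \eqref{eq:segre} and $I(\Phi)=\phe$ give
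$\pi_*\Phi_1=\phe(D)$.

On the other hand, for connections on $E$ and $L^*$ compatible with those of
Lemma~\ref{th:action}, the form $\Phi$ is zero. This is Theorem~\ref{th:vanishing} on $P$,
with corank $1$ and defect $0$. Transgression gives a form $\zeta$ on $P$ with
$d\zeta=\Phi_1$, and so $(D,\pi_*\zeta)$ is a primitive of $\phe$.

Any two systems of choices over an open set $U\subseteq S^o$ are the ends of a system over
$U\times[0,1]$, where the same construction applies. Thus the homotopy class of the primitive
over $U$ depends only on $X|_U$, and Lemma~\ref{th:loc} applies.
\end{proof}

\begin{remark}
For $m=1$ the theorem is contained in \cite{ABT1}. Since line fields are involutive, (ii)
extends \cite[Proposition 8.9]{ABT}, which states that $\mathfrak m=0$ for $m=1$.
\end{remark}

\begin{corollary}\label{th:explicit}
Let $S$ be smooth, let Case 1 or Case 2 hold on all of $S$, and assume that all singular
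directions are non-degenerate. For each of them let $(J,\lambda)$ be the linear data, and
$\mu_1,\dots,\mu_{n-1}$ the eigenvalues of $J$. Then
\begin{equation}\label{eq:explicit}
\int_SI(\Phi)(TS,N)=\sum_{[y]}
\frac{\Phi(\mu_1,\dots,\mu_{n-1},\nu\lambda;-\lambda)}{\mu_1\cdots\mu_{n-1}}.
\end{equation}
If $m\ge d$, this computes every Chern number of the pair $(TS,N)$.
\end{corollary}

\begin{proof}
The left side is $\int_P\Phi(E;L^*)$. We apply Bott's residue formula for bundles with an
action along a one-dimensional foliation with non-degenerate singularities
\cite[Chapter III]{Su}. It states that a zero of a local generator $v$ contributes $\Phi$,
evaluated on the eigenvalues of $-\nabla_v$ there, divided by $\det J$.

Let $v$ be induced by $\phi X$, with $\phi(y)=1$. At $[y]$, the operator $\nabla_v$ acts on
$L^*$ as $\lambda$. On $E$ we have $\nabla_ve=-\nu\phi X$, which equals $-\nu\lambda e$ at
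$[y]$. On the quotient $T_{[y]}P$ it acts as the bracket with $v$, that is, as $-J$. This
gives \eqref{eq:explicit}. The last assertion is Proposition~\ref{th:onto}.
\end{proof}

\begin{example}
If $m>d$, the polynomial $\Phi=2^{-d}t^{m-d-1}(p_2(w)-mt^2)^d$ gives
\[
\int_Sc_1(N)^d=\sum_{[y]}
\frac{(-\lambda)^{m-d-1}\bigl(\sum_i\mu_i^2+(\nu^2-m)\lambda^2\bigr)^d}
{2^d\,\mu_1\cdots\mu_{n-1}}.
\]
If $S$ is a surface and $m\ge2$, the polynomial $\Phi=-\frac16t^{m-2}(p_3(w)-mt^3)$ gives
\[
\int_Sc_2(N)=-\sum_{[y]}
\frac{(-\lambda)^{m-2}\bigl(\sum_i\mu_i^3+(\nu^3+m)\lambda^3\bigr)}{6\,\mu_1\cdots\mu_{n-1}}.
\]
\end{example}

\section{Maps in intermediate codimension}

We now show that the restriction on $m$ does not come from the method. Throughout this
section $S$ is smooth, and $d$ and $m$ are fixed.

\begin{definition}
A tangential germ $f$ at a point $q\in S$ is \emph{simple} if it has exactly one singular
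direction over $q$, and this direction is non-degenerate. Let $\phe$ have degree $d$. A
\emph{residue formula} for $\phe$ is a complex function $\Res$ on simple germs such that:
\begin{itemize}
\item[(a)] it is invariant under biholomorphic conjugation;
\item[(b)] it is holomorphic along holomorphic families of simple germs with constant order
of contact;
\item[(c)] if $S$ is compact and $f$ is tangential and simple at each point $q$ lying under a
singular direction, then $\sum_q\Res(f,q)=\int_S\phe(N)$.
\end{itemize}
\end{definition}

Let $X$ be a field \eqref{eq:X} with $\nu\ge1$ and $g\not\equiv0$. It vanishes on the zero
section, so its time-one map $\exp X$ is defined nearby. Since $(\exp X)^*=\sum_jX^j/j!$,
this map is tangential, with order of contact $\nu$ and canonical field $X$. Note that
$g\not\equiv0$ as soon as $X$ has a non-degenerate singular direction.

\begin{lemma}\label{th:linear}
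Let $d\ge2$, fix $\nu$, and let $\Res$ satisfy \textup{(a)} and \textup{(b)}. Then the value
of $\Res$ on a simple germ $\exp X$ depends only on $\lambda$ and on the conjugacy class of
$J$, where $(J,\lambda)$ are the linear data at a vector spanning the singular direction.
\end{lemma}

\begin{proof}
We may take $N$ trivial, $q=0$, and the given vector equal to $e_1=(1,0,\dots,0)$. Let
$\ca X$ be the set of germs, along the fibre over $0$, of fields \eqref{eq:X} having $[e_1]$
as a non-degenerate singular direction. Let $\ca X'$ be the subset of those with no other
singular direction over $0$. For $X\in\ca X'$ put $\rho(X)=\Res(\exp X,0)$.

We first extend $\rho$ to $\ca X$. Let $\ca V$ be the finite-dimensional space of fields
\eqref{eq:X} that are independent of $x$ and have $[e_1]$ as a singular direction. For
$[y]\ne[e_1]$, evaluation maps $\ca V$ onto $T_{(0,[y])}P$. To see this, use the fields
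$l^\nu\de_{x^i}$ and $l^{\nu+1}\de_{y^j}$, where $l$ is a linear form with $l(e_1)=0$ and
$l(y)\ne0$.

Let $(X_b)$ be a holomorphic family in $\ca X$, and consider the open set of pairs $(b,w)$
with $w\in\ca V$ and $X_b+w\in\ca X$. By non-degeneracy, other singular directions cannot
accumulate at $[e_1]$. So the pairs with $X_b+w\notin\ca X'$ form an analytic subset, by the
proper mapping theorem. For each fixed $b$, its codimension is at least
$(n-1)-(m-1)=d\ge2$. Hence $\rho(X_b+w)$ extends holomorphically across it.

It follows that the formula $\rho(X)=\lim_{w\to0}\rho(X+w)$ extends $\rho$ to a function on
$\ca X$ that is holomorphic along families. By (a) and continuity, it is invariant under
bundle automorphisms fixing the point $(0,e_1)$.

Now use the coordinates $y^1$ and $z=(x,y^2/y^1,\dots,y^m/y^1)$. The dilations
$z\mapsto\varepsilon z$ are bundle automorphisms. The components $g$ and $h^2,\dots,h^m$ of
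$X\in\ca X$ vanish on the line $\C e_1$ over $0$. Therefore the pull-backs of $X$ by the
dilations form a holomorphic family in $\ca X$ that extends to $\varepsilon=0$, with limit
\[
X_{J,\lambda}=(y^1)^\nu\bigl((Jz)\cdot\de_z+\lambda\,e\bigr).
\]
Thus $\rho(X)=\rho(X_{J,\lambda})$.

Since $\nu\ge1$, the field $X_{J,\lambda}$ belongs to $\ca X$ for every invertible matrix
$J$. The linear maps of $z$ that preserve $\{x=0\}$ are bundle automorphisms. So the
holomorphic function $\gamma\mapsto\rho(X_{\gamma J\gamma^{-1},\lambda})$ on $GL(n-1,\C)$
descends to a Grassmannian, and is therefore constant.
\end{proof}

The next example is the standard model of a flop. Its effect on the Chern numbers of the
ambient manifold was studied, for $m=2$, by Totaro \cite{T}.

\begin{example}\label{ex:flop}
Let $2\le m<d$ and $k=d-m+1\ge2$. On $\Pro^k$, with hyperplane class $H$, consider
\[
B_1=\ca O(-1)\oplus\ca O(-3)\oplus\ca O(-2)^{\oplus(m-2)},\qquad B_2=\ca O(-2)^{\oplus m}.
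\]
Let $S_i=\Pro(B_i)$, which has dimension $d$, and let $L_i$ be its tautological bundle. Put
$N_1=L_1\otimes B_2$ on $S_1$ and $N_2=L_2\otimes B_1$ on $S_2$. Both $\Pro(N_1)$ and
$\Pro(N_2)$ are equal to $P=S_1\times_{\Pro^k}S_2$, with the same tautological bundle
$L=L_1\otimes L_2$. Thus $N_1\setminus0=L\setminus0=N_2\setminus0$. The bundle $L^*$ is
ample, because $P\subset\Pro(B_1\otimes B_2)$ and $(B_1\otimes B_2)^*$ is ample.

We have $c_1(N_i)=-m\,(c_1(L_i^*)+2H)$. Hence $\int_{S_i}c_1(N_i)^d$ is $(-m)^d$ times the
coefficient of $H^k$ in $c(B_i(-2))^{-1}$. Since $(1-3H)(1-5H)=(1-4H)^2-H^2$,
\[
c(B_1(-2))^{-1}-c(B_2(-2))^{-1}=\sum_{j\ge1}\frac{H^{2j}}{(1-4H)^{m+2j}}.
\]
The coefficient of $H^k$ on the right is positive for $k\ge2$. Therefore
\begin{equation}\label{eq:differ}
\int_{S_1}c_1(N_1)^d\ne\int_{S_2}c_1(N_2)^d.
\end{equation}
\end{example}

\begin{theorem}\label{th:iff}
In dimension $d$ and codimension $m$, a residue formula exists for every $\phe$ of degree $d$
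if and only if $m=1$ or $m\ge d$. If $2\le m<d$, there is none for $c_1^d$.
\end{theorem}

\begin{proof}
If $m=1$ or $m\ge d$, choose $\Phi$ with $I(\Phi)=\phe$. The summand in \eqref{eq:explicit}
is then a residue formula.

Let $2\le m<d$, and take $P$ as in Example~\ref{ex:flop}. The bundle $E$ depends only on
$(P,L)$. For large $\nu$, the global sections of $E\otimes L^{-\nu}$ generate its $1$-jets at
every point, and its fibres at every pair of distinct points. For a general section $X$, the
induced section of $TP\otimes L^{-\nu}$ therefore has only non-degenerate zeros, and it is
not everywhere vertical for either projection $P\to S_i$. Moreover, no two zeros lie in the
same fibre of either projection, since such pairs of points form a variety of dimension
$(n-1)+(m-1)<2(n-1)$.

Since $m\ge2$, Hartogs' theorem extends $X$ from $L\setminus0$ to a homogeneous field of
degree $\nu$ on each $N_i$. Let $f_i$ be its time-one map near $S_i$. Both maps satisfy the
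hypothesis of (c). They have the same singular directions, with the same linear data, because
these are defined in terms of $X$ on $L\setminus0$. By Lemma~\ref{th:linear}, a residue
formula for $c_1^d$ would give the same sum for $f_1$ and $f_2$. This contradicts
\eqref{eq:differ}.
\end{proof}

\begin{remark}\label{rem:open}
Theorem~\ref{th:iff} concerns residues at the points under singular directions. In
\cite[Theorem 8.10]{ABT} the residues are carried by the larger set where $g$ is not
injective. On that set, Theorem~\ref{th:maps}.(ii) removes the hypothesis $\mathfrak m=0$
when the canonical distribution is involutive or has a holomorphic complement. We do not know
whether it can be removed for an arbitrary canonical distribution when $2\le m<d$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A}
Abate, M.: The residual index and the dynamics of holomorphic maps tangent to the identity.
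Duke Math. J. {\bf 107,} 173--207 (2001).

\bibitem{ABST}
Abate, M., Bracci, F., Suwa, T., Tovena, F.: Localization of Atiyah classes. Rev. Mat.
Iberoam. {\bf 29,} 547--578 (2013).

\bibitem{ABT1}
Abate, M., Bracci, F., Tovena, F.: Index theorems for holomorphic self-maps. Ann. Math.
{\bf 159,} 819--864 (2004).

\bibitem{ABT}
Abate, M., Bracci, F., Tovena, F.: Index theorems for holomorphic maps and foliations.
Indiana Univ. Math. J. {\bf 57,} 2999--3048 (2008). Statements are numbered here as in
arXiv:math/0601602.

\bibitem{APS}
Ambrose, W., Palais, R.S., Singer, I.M.: Sprays. An. Acad. Brasil. Ci. {\bf 32,} 163--178
(1960).

\bibitem{Ar}
Arcangeli, P.: Index theorems for couples of holomorphic self-maps. arXiv:1604.01569 (2016).

\bibitem{BB}
Baum, P., Bott, R.: Singularities of holomorphic foliations. J. Diff. Geom. {\bf 7,}
279--342 (1972).

\bibitem{CL}
Camacho, C., Lehmann, D.: Residues of holomorphic foliations relative to a general
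submanifold. Bull. London Math. Soc. {\bf 37,} 435--445 (2005).

\bibitem{CMS}
Camacho, C., Movasati, H., Sad, P.: Fibered neighborhoods of curves in surfaces. J. Geom.
Anal. {\bf 13,} 55--66 (2003).

\bibitem{CR}
Camacho, C., Rosas, R.: Geometric index theorems for holomorphic foliations and curves.
arXiv:2609.22279 (2026).

\bibitem{CS}
Camacho, C., Sad, P.: Invariant varieties through singularities of holomorphic vector fields.
Ann. Math. {\bf 115,} 579--595 (1982).

\bibitem{KT}
Kamber, F.W., Tondeur, P.: Foliated bundles and characteristic classes. Lect. Notes in Math.
493, Springer, Berlin (1975).

\bibitem{KS}
Kosniowski, C., Stong, R.E.: Involutions and characteristic numbers. Topology {\bf 17,}
309--330 (1978).

\bibitem{Le}
Lehmann, D.: R\'esidus des sous-vari\'et\'es invariantes d'un feuilletage singulier. Ann.
Inst. Fourier {\bf 41,} 211--258 (1991).

\bibitem{LS}
Lehmann, D., Suwa, T.: Residues of holomorphic vector fields relative to singular invariant
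subvarieties. J. Diff. Geom. {\bf 42,} 165--192 (1995).

\bibitem{Ma}
Martinet, J.: Classes caract\'eristiques des syst\`emes de Pfaff. In: G\'eom\'etrie
diff\'erentielle, Lect. Notes in Math. 392, Springer, Berlin (1974).

\bibitem{N}
Nisoli, I.: Partial holomorphic connections and extension of foliations. arXiv:1010.3450
(2010).

\bibitem{Su}
Suwa, T.: Indices of vector fields and residues of singular holomorphic foliations. Hermann,
Paris (1998).

\bibitem{T}
Totaro, B.: Chern numbers for singular varieties and elliptic homology. Ann. Math. {\bf 151,}
757--791 (2000).

\end{thebibliography}
\end{document}
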